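\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dv}{\operatorname{div}}

\title[Instability of nonrotating stars]{A short proof of the nonlinear
instability of nonrotating stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radial motions of the Euler--Poisson system near a nonrotating star
that has a growing mode and is not at a critical point of the mass curve. For
general $C^1$ pressure laws, Lin and Wu proved that a solution leaves a fixed
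neighborhood of the star in logarithmic time if its energy is below that of the
star or if its data lie in an unstable cone. We give a short proof of both
theorems under the same hypotheses. Two integrations by parts against the
hydrostatic equation take the place of the Hardy inequalities and the vacuum
asymptotics. The energy then yields one closed differential inequality for the
finitely many negative modes. Below the energy of the star, the length of the
mode vector is a convex function of time, and the escape time follows from
comparing its values at three instants. In the cone case a single first-order
inequality suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the instability index}
A barotropic gas in $\mathbb R^3$ moving under its own gravity obeys the
Euler--Poisson system
\[
 \rho_t+\dv(\rho u)=0,\qquad
 \rho(u_t+u\cdot\nabla u)+\nabla P(\rho)=\rho\nabla(|x|^{-1}*\rho).
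\]
Throughout the paper the pressure satisfies, for some $\gamma_0\in(6/5,2)$,
\begin{equation}\label{pressure}
 P\in C^1(0,\infty),\quad P'>0,\quad P(0+)=0,\quad
 \lim_{s\to0+}s^{1-\gamma_0}P'(s)\in(0,\infty).
\end{equation}
The internal energy density $\Phi$ is determined by $\Phi''(s)=P'(s)/s$ and
$\Phi(0)=\Phi'(0)=0$, so that $P(s)=s\Phi'(s)-\Phi(s)$.

By a nonrotating star we mean a static radial solution supported in a ball. For
each $\mu$ in an interval $(0,\mu_{\max})$ there is exactly one such star
$\rho_\mu$ with central density $\mu$ \cite{LZ}. Let $S_\mu=B(0,R_\mu)$ be the
ball it occupies, $M(\mu)$ its mass, and $n^u(\mu)$ the number of growing radial
modes of the linearized system. Lin and Zeng computed $n^u(\mu)$ from the
mass--radius curve. We quote the following part of their linear theory; the
space $Z_\mu$ of radial displacements is defined in Subsection~\ref{notation}.

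\begin{theorem}[{\cite[Theorems 1.1, 1.2, 2.1 and Section 3.5]{LZ}}]\label{LZthm}
\leavevmode
\begin{enumerate}[(i)]
\item The quadratic form
\begin{equation}\label{LZform}
 \int_{S_\mu}\Phi''(\rho_\mu)\sigma^2\,dx
 -\frac1{4\pi}\int_{\mathbb R^3}\bigl|\nabla(|x|^{-1}*\sigma)\bigr|^2dx
\end{equation}
is bounded on $L^2(S_\mu,\Phi''(\rho_\mu)dx)$. Its negative index on the
closure of $\{\dv(\rho_\mu w):w\in Z_\mu\}$ equals $n^u(\mu)$.
\item The number $n^u(\mu)$ changes only at extrema of $M$. If
$\gamma_0<4/3$, it equals $1$ for small $\mu$.
\end{enumerate}
\end{theorem}

Part (ii) is needed only for polytropes. Our standing assumption is
\begin{equation}\label{index}
 n^u(\mu)>0,\qquad M'(\mu)\ne0.
\end{equation}

\subsection{Context and main results}
For $P=C_\gamma\rho^\gamma$ with $6/5<\gamma<4/3$, Jang \cite{Jang} proved
nonlinear instability using data prepared along the growing mode. Lin and Wu
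\cite{LW} treated all pressure laws \eqref{pressure} and all stars satisfying
\eqref{index}. Their main theorem \cite[Theorem 4.1]{LW} states that a radial
solution with energy below that of the star leaves a small $W^{1,\infty}$
neighborhood in logarithmic time, provided it exists that long. A second theorem
\cite[Theorem 4.4]{LW} covers data in a cone around the unstable subspace. We
reprove them as Theorems~\ref{low} and~\ref{cone}. Their consequence for
polytropes, which also needs the local theory of \cite{LXZ}, is
Corollary~\ref{poly}.

\subsubsection*{Comparison with Lin and Wu}
Three ingredients are taken from \cite{LW}: the radial formulas for the energy
and the force, a remainder estimate with a modulus of continuity, and the idea
of using the energy to control the positive modes by the negative ones. No lemma
of that paper is used. The proof becomes shorter in four places.

First, the weighted gradient estimate is reached in \cite[Section 5]{LW} through
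Hardy inequalities at both endpoints and two-sided asymptotics for $\rho_\mu$,
$\rho_\mu'$ and $\Phi''(\rho_\mu)$. When the equilibrium pressure is chosen as
the weight, the estimate becomes the identity \eqref{korn}.

Second, we subtract the hydrostatic balance from the force before expanding it.
The linear part can then be read off from \eqref{force2}. There is no need to
compute the second variation in Eulerian variables or to differentiate the
stress tensor.

Third, let $a(t)\in\mathbb R^n$ be the vector of negative-mode coordinates of
the displacement. Lin and Wu follow the functional $a\cdot\dot a$ through a
decaying stage and a growing stage. We use instead the inequality
$\frac{d^2}{dt^2}|a|\ge\lambda^2|a|$, which requires no distinction of cases.

Fourth, the cone theorem follows from the same differential inequality for $a$
as the lower-energy theorem. The linear group, its exponential trichotomy, the
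adapted norm and the invariant-cone bootstrap of \cite[Section 6.3]{LW} are not
needed.

\subsubsection*{Other related work}
Chen and Lin \cite{CL} recently constructed the unstable manifold for analytic
pressure laws. For solutions in a H\"older class, they bound the residence time
by comparison with stable and unstable trajectories \cite[Corollary 1.1]{CL},
and they prove a $\cosh^2$ lower bound \cite[Proposition B.1]{CL}. Thus
\eqref{lowtime} and \eqref{growth} below already appear there in that smoother
setting, even with $h=1$. Their hypotheses cover neither the pressure laws nor
the solution class of \cite{LW}.

The individual devices we use are classical. Formula \eqref{ledoux} is a form of
the energy integral for radial pulsations \cite{LP}. Identity \eqref{korn} is a
weighted version of the integration by parts behind Korn's first inequality.
Convexity in time of the distance to a saddle drives the ejection lemma of
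Nakanishi and Schlag \cite[Lemma 4.2]{NS}, who also control the remaining modes
through the energy. The quantity used in the cone case is a Chetaev function.

\subsection{Organization of the paper}
Section~\ref{lag} describes the solutions under consideration, and
Section~\ref{ode} treats a differential inequality in $\mathbb R^n$. The
theorems are stated in Section~\ref{main}. Section~\ref{prelim} proves the two
identities and states the remainder estimate. The theorems are proved in
Section~\ref{proofs}, and the remainder estimate in Section~\ref{remproof}.

\subsection{Notation}\label{notation}
From now on $\mu$ is fixed, $\rho=\rho_\mu$, and $R=R_\mu$. Positive constants
$c,C$ depend only on $P$ and $\mu$. An integral without limits is taken over
$S_\mu$ with respect to $dx=4\pi r^2dr$. Put
\[
 m(r)=4\pi\int_0^r\rho s^2\,ds,\qquad g=\frac m{r^3},\qquad
 k=\rho P'(\rho)=\rho^2\Phi''(\rho).
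\]
Then $c\le g\le C$, and \eqref{pressure} gives $cP(\rho)\le k\le CP(\rho)$ and
$1/\Phi''(\rho)\le C$. The hydrostatic equation is
\begin{equation}\label{hydro}
 \Phi''(\rho)\rho'=-rg,\qquad\text{equivalently}\qquad
 \partial_rP(\rho)=-rg\rho .
\end{equation}
In particular $\rho$ is Lipschitz and decreases strictly from $\mu$ to
$\rho(R)=0$.

We identify a radial vector field $w(r)x/r$ with its profile $w$, so that
\[
 \dv w=w'+2w/r,\qquad |\nabla w|^2=(w')^2+2(w/r)^2 .
\]
Let $Y_\mu$ be the Hilbert space of radial fields with inner product
$[v,w]=\int\rho vw$ and norm $\|\cdot\|$. The Hilbert space $Z_\mu\subset Y_\mu$
is defined by the norm
\[
 \|w\|_{Z_\mu}^2=\|w\|^2+\int\Phi''(\rho)\bigl(\dv(\rho w)\bigr)^2 ,
\]
and $\vec Z_\mu=Z_\mu\times Y_\mu$ is the Hilbert product. On $Z_\mu$ we use the
form
\begin{equation}\label{Q}
 Q(v,w)=\int\Phi''(\rho)\dv(\rho v)\dv(\rho w)-4\pi\int\rho^2vw,
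 \qquad Q(w)=Q(w,w).
\end{equation}

\section{Lagrangian formulation}\label{lag}
Let the Lagrangian map $X=\mathrm{id}+\xi$ move the shell of radius $r$ to
radius $r+\xi(r)$. Set
\[
 b=1+\xi/r,\qquad J=\det DX=b^2(1+\xi'),\qquad
 \mathfrak d(\xi)=\|\xi\|_{W^{1,\infty}(S_\mu)} .
\]
The displaced shell has density $\rho/J$ and still encloses the mass $m(r)$. By
Newton's theorem, the energy relative to the star of a state with velocity $v$
is $H(\xi,v)=\frac12\|v\|^2+F(\xi)$, where
\[
 F(\xi)=\int\bigl(J\Phi(\rho/J)-\Phi(\rho)\bigr)
 -\int\rho m\Bigl(\frac1{r+\xi}-\frac1r\Bigr).
\]
Since $J=r^{-2}\partial_r(r+\xi)^3/3$, the variation of $J$ in a direction $w$ is
\begin{equation}\label{varJ}
 \dv(b^2w)=b^2w'+2b(1+\xi')\,w/r .
\end{equation}
The first variation of $F$ is therefore
\begin{equation}\label{force}
 \langle F'(\xi),w\rangle=-\int P(\rho/J)\dv(b^2w)+\int rg\rho\,b^{-2}w .
\end{equation}
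Lemma~\ref{identities} shows that these integrals converge for all $w\in Z_\mu$.

\begin{definition}
A \emph{strong radial solution} on $[0,T]$ is a path
$z=(\xi,v)\in C([0,T];\vec Z_\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item Each $\mathrm{id}+\xi(t)$ is bi-Lipschitz, preserves orientation and fixes
the origin, and $\mathfrak d(\xi(t))$ is continuous in $t$.
\item For each $w\in Z_\mu$, the functions $[\xi,w]$ and $[v,w]$ are absolutely
continuous, with derivatives $[v,w]$ and $-\langle F'(\xi),w\rangle$.
\item The energy $H(z(t))$ equals a constant $H_0$.
\end{enumerate}
\end{definition}

This is the class of \cite[Section 4]{LW}, written with the velocity $v$ in
place of the momentum $U=\rho v$. We use formula \eqref{force} only when
$\mathfrak d(\xi)$ is small.

\section{Two escape mechanisms in finite dimensions}\label{ode}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with
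$0<\lambda_1\le\dots\le\lambda_n$.

\begin{proposition}\label{odeprop}
Let $0<\eta<\lambda_1/2$, $\lambda=\lambda_1-2\eta$, and $\epsilon\ge0$. Suppose
that $a\in C^1([0,T];\mathbb R^n)$, that $\dot a$ is absolutely continuous, and
that
\begin{equation}\label{odeineq}
 |\ddot a-\Lambda^2a|\le\eta\,(|\Lambda a|+\epsilon)\qquad\text{a.e.}
\end{equation}
\begin{enumerate}[(i)]
\item If $\epsilon=0$ and $a$ never vanishes, then
\[
 |a(0)|+|a(T)|\ge2\,|a(T/2)|\cosh(\lambda T/2).
\]
If moreover $a(0)\cdot\dot a(0)\ge0$, then $|a(t)|\ge|a(0)|\cosh\lambda t$ on
$[0,T]$.
\item Put $p=|\dot a+\Lambda a|$ and $q=|\dot a-\Lambda a|+\epsilon$. If
$2\eta/\lambda\le\theta\le1$, then
\[
 p(T)\ge e^{\lambda T}\bigl(p(0)-\theta q(0)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $y=|a|$. Since $|\dot y|\le|\dot a|$ and $|\Lambda a|\ge\lambda_1y$,
\[
 y\ddot y=|\dot a|^2-\dot y^2+a\cdot\ddot a
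 \ge|\Lambda a|\bigl(|\Lambda a|-\eta y\bigr)\ge\lambda^2y^2 .
\]
Thus $\ddot y\ge\lambda^2y$. Variation of constants gives, for all $s,t\in[0,T]$,
\[
 y(t)\ge y(s)\cosh\lambda(t-s)+\lambda^{-1}\dot y(s)\sinh\lambda(t-s).
\]
For the first claim take $s=T/2$ and add the inequalities for $t=0$ and $t=T$.
For the second take $s=0$.

(ii) We have $|\Lambda a|+\epsilon\le p+q$ and
\[
 \frac d{dt}(\dot a\pm\Lambda a)=\pm\Lambda(\dot a\pm\Lambda a)+(\ddot a-\Lambda^2a).
\]
Hence the absolutely continuous functions $p$ and $q$ satisfy
$\dot p\ge\lambda_1p-\eta(p+q)$ and $\dot q\le\eta(p+q)$ almost everywhere. It
follows that
\[
 \frac d{dt}(p-\theta q)\ge\lambda p-2\eta q\ge\lambda(p-\theta q).
\]
Integrate this inequality and use $q(T)\ge0$.
\end{proof}

\section{Main results}\label{main}
Assume \eqref{pressure} and \eqref{index}. Let $\mathbb L$ be the self-adjoint
operator on $Y_\mu$ associated with $Q$; it is called
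$\widetilde{\mathbb L}_\mu$ in \cite{LW}. By Lemma~\ref{spectrum}, it has
finitely many negative eigenvalues
\[
 -\mu_n\le\dots\le-\mu_1<0,\qquad n\ge1,
\]
with orthonormal eigenfunctions $w_1,\dots,w_n$. For a strong radial solution
we set
\begin{equation}\label{modes}
 a_i=[\xi,w_i],\qquad\text{so that}\qquad \dot a_i=[v,w_i].
\end{equation}

\begin{theorem}[Lower-energy instability]\label{low}
There are constants $\delta_0\in(0,1)$, $D>1$, $c_0>0$ and a function
$h:(0,\delta_0]\to(1,\infty)$, with $h(\delta)\to1$ as $\delta\to0$, for which
the following is true. Let $0<\delta\le\delta_0$. If a strong radial solution
with $H_0<0$ satisfies $\mathfrak d(\xi(t))\le\delta$ on $[0,T]$, then
\begin{equation}\label{lowtime}
 T<\frac{h(\delta)}{\sqrt{\mu_1}}\log\frac{D\delta^2}{|H_0|}.
\end{equation}
If moreover $a(0)\cdot\dot a(0)\ge0$, then
\begin{equation}\label{growth}
 \|\xi(t)\|^2\ge c_0|H_0|\cosh^2\Bigl(\frac{\sqrt{\mu_1}}{h(\delta)}\,t\Bigr),
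 \qquad0\le t\le T.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{LW}. Since $\delta^2<\delta$, a solution defined
up to the time $T_\delta=h(\delta)\mu_1^{-1/2}\log(D\delta/|H_0|)>0$ must have
$\sup_{[0,T_\delta]}\mathfrak d\ge\delta$. The functional $V$ of \cite{LW} is
$a\cdot\dot a$, and their growth bound follows from \eqref{growth} because
$4\cosh^2x\ge e^{2x}-1-2x$ for $x\ge0$. As in their proof, the endpoint
$T_\delta^*$ of that bound is understood as the first exit time from
$\{\mathfrak d<\delta\}$.
\end{remark}

The linearized flow on $\vec Z_\mu$ has generator
$\mathcal A(\xi,v)=(v,-\mathbb L\xi)$. Let $P_u$ be the Riesz projection
associated with its positive eigenvalues.

\begin{theorem}[Instability in the unstable cone]\label{cone}
The constants and the function $h$ in Theorem~\ref{low} can be chosen so that
the following also holds. For each $\kappa\in(0,1]$ there is
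$\bar\delta_\kappa\in(0,\delta_0]$ such that, if $0<\delta\le\bar\delta_\kappa$
and a strong radial solution with
\begin{equation}\label{conedata}
 0<\|z(0)\|_{\vec Z_\mu}\le\delta,\qquad
 \|P_uz(0)\|_{\vec Z_\mu}\ge\kappa\|z(0)\|_{\vec Z_\mu}
\end{equation}
satisfies $\mathfrak d(\xi(t))\le\delta$ on $[0,T]$, then
\begin{equation}\label{conetime}
 T<\frac{h(\delta)}{\sqrt{\mu_1}}\log\frac{D\delta}{\kappa\|z(0)\|_{\vec Z_\mu}}.
\end{equation}
\end{theorem}

This is \cite[Theorem 4.4]{LW}, with $h_\kappa=h$ and $D_2=D\delta/\kappa$.

\subsection{The polytropic case}
Let $P=C_\gamma\rho^\gamma$ with $6/5<\gamma<4/3$. Let $\mathcal N_\gamma$ be
the high-order distance to the star used in \cite[Section 4.1]{LW}. It combines
the $H^2$ norm of the displacement with the energy \cite[(9.1)]{LXZ}, which
consists of finitely many weighted $L^2$ norms of space-time derivatives of the
velocity. To remove the existence assumption, Lin and Wu draw the following
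input from the local theory of Luo, Xin and Zeng \cite{LXZ}.
\begin{enumerate}
\item[(W)] Smooth compatible data near the star generate a unique classical
solution. It is a strong radial solution, and $\mathcal N_\gamma$ is continuous
along it. There are $\nu_0,C_0>0$ such that, as long as
$\mathcal N_\gamma\le\nu_0$, the solution can be continued and
$\mathfrak d\le C_0\mathcal N_\gamma$.
\end{enumerate}
We do not reprove (W), and it plays no role in Theorems~\ref{low}
and~\ref{cone}. With this input we recover \cite[Theorem 4.9]{LW}.

\begin{corollary}\label{poly}
For these pressure laws, $n^u(\mu)=1$ and $M'(\mu)\ne0$. Grant \textup{(W)}, fix
$\delta\in(0,\delta_0]$, and put $\nu=\min\{\nu_0,\delta/C_0\}$. There are smooth
compatible data with $H_0<0$ and arbitrarily small $\mathcal N_\gamma(0)$ whose
solutions reach $\mathcal N_\gamma\ge\nu$ by the time on the right of
\eqref{lowtime}. For each $\kappa\in(0,1]$ and $\delta\le\bar\delta_\kappa$, the
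same holds with \eqref{conedata} in place of $H_0<0$ and \eqref{conetime} in
place of \eqref{lowtime}.
\end{corollary}

\section{Technical preliminaries}\label{prelim}
The first lemma disposes of all boundary terms that will occur.

\begin{lemma}\label{ends}
If $w\in Z_\mu$, then $r\rho w^2\to0$ as $r\to0$ and as $r\to R$, and
\begin{equation}\label{sup}
 \sup_{0<r<R}r\rho w^2\le C\int\Phi''(\rho)\bigl(\dv(\rho w)\bigr)^2 .
\end{equation}
The embedding $Z_\mu\subset Y_\mu$ is compact.
\end{lemma}

\begin{proof}
Put $f=r^2\rho w$ and $E(s,t)=\int_s^t\Phi''(\rho)(f')^2r^{-2}dr$. Then
\[
 \frac1{4\pi}\|w\|_{Z_\mu}^2=\int_0^R\frac{f^2}{r^2\rho}\,dr+E(0,R),
\]
so $\|f\|_{H^1(0,R)}\le C\|w\|_{Z_\mu}$. Since $\rho\le C(R-r)$, the weight
$1/(r^2\rho)$ is integrable at neither endpoint. Hence $f(0)=f(R)=0$. By
\eqref{hydro}, the function $r^2/\Phi''(\rho)$ is bounded both by $Cr^2$ and by
$-C\rho'$. The Cauchy--Schwarz inequality therefore gives
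\[
 f(r)^2\le Cr^3E(0,r),\qquad f(r)^2\le C\rho(r)E(r,R).
\]
As $r\rho w^2=f^2/(r^3\rho)$, this proves the two limits and \eqref{sup}.

For a bounded sequence in $Z_\mu$, a subsequence of the functions $f$ converges
uniformly. By \eqref{sup} and dominated convergence, the corresponding fields
converge in $Y_\mu$.
\end{proof}

We measure displacements by the quantity
\[
 N(w)=\Bigl(\int k\,(\dv w)^2\Bigr)^{1/2}.
\]

\begin{lemma}[Two hydrostatic identities]\label{identities}
For $v,w\in Z_\mu$, all integrals below are finite, and
\begin{gather}
 Q(v,w)=\int k\,\dv v\,\dv w-4\int g\rho\,vw,\label{ledoux}\\
 \int P(\rho)|\nabla w|^2+2\int g\rho\,w^2=\int P(\rho)(\dv w)^2.\label{korn}
\end{gather}
Consequently,
\begin{equation}\label{norms}
 c\int\bigl(k|\nabla w|^2+\rho w^2\bigr)\le N(w)^2\le C\|w\|_{Z_\mu}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The profile $w$ is locally $H^1$ on $(0,R)$. Expanding
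$\dv(\rho w)=\rho\dv w+\rho'w$ and using $\Phi''(\rho)\rho'=-m/r^2$, we get
\[
 \Phi''(\rho)\bigl(\dv(\rho w)\bigr)^2=k(\dv w)^2-4g\rho w^2-r^{-2}m\,(\rho w^2)' .
\]
Also $(\dv w)^2=|\nabla w|^2+2r^{-2}(rw^2)'$. Since $m'=4\pi r^2\rho$ and
$\partial_rP(\rho)=-rg\rho$, these two relations give
\begin{align*}
 \Phi''(\rho)\bigl(\dv(\rho w)\bigr)^2-4\pi\rho^2w^2
 &=k(\dv w)^2-4g\rho w^2-r^{-2}(m\rho w^2)',\\
 P(\rho)(\dv w)^2
 &=P(\rho)|\nabla w|^2+2g\rho w^2+2r^{-2}\bigl(rP(\rho)w^2\bigr)'.
\end{align*}
Integrate over $s<|x|<R-s$ and let $s\to0$. The boundary terms are
$O(r\rho w^2)$, so they tend to zero by Lemma~\ref{ends}. By monotone
convergence, the first line gives $N(w)<\infty$ and \eqref{ledoux} for $v=w$,
and the second then gives \eqref{korn}. Polarization yields \eqref{ledoux} in
general. Finally, the left inequality in \eqref{norms} follows from
\eqref{korn}, and the right one from \eqref{ledoux} and \eqref{Q}.
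\end{proof}

For $0<\delta\le1/10$ define
\[
 \omega(\delta)=\delta+\sup\Bigl\{\Bigl|\frac{P'(\tau s)}{P'(s)}-1\Bigr|:
 0<s\le\mu,\ |\tau-1|\le4\delta\Bigr\}.
\]
By \eqref{pressure}, $s^{1-\gamma_0}P'(s)$ extends to a positive continuous
function on $[0,2\mu]$. Hence $\omega(\delta)\to0$ as $\delta\to0$. The next
lemma is proved in Section~\ref{remproof}.

\begin{lemma}[Nonlinear remainder]\label{remainder}
If $\xi,w\in Z_\mu$ and $\mathfrak d(\xi)\le\delta\le1/10$, then
\begin{align}
 |\langle F'(\xi),w\rangle-Q(\xi,w)|&\le C\omega(\delta)N(\xi)N(w),\label{rem1}\\
 |F(\xi)-\tfrac12Q(\xi)|&\le C\omega(\delta)N(\xi)^2.\label{rem2}
\end{align}
\end{lemma}

\section{Instability of nonrotating stars}\label{proofs}

\subsection{The second variation and the reduction to the negative modes}
The spectral facts in the next lemma go back to \cite{LZ}. We include a direct
proof.

\begin{lemma}\label{spectrum}
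The form $Q$ defines a self-adjoint operator $\mathbb L$ on $Y_\mu$ that is
bounded below and has compact resolvent. Under \eqref{index}, $\mathbb L$ has a
negative eigenvalue and trivial kernel, and
\begin{equation}\label{coercive}
 Q(w)\ge cN(w)^2-C\sum_{i=1}^n[w,w_i]^2,\qquad w\in Z_\mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Q}, $Q(w)+(1+4\pi\mu)\|w\|^2$ is equivalent to $\|w\|_{Z_\mu}^2$.
Together with the compact embedding of Lemma~\ref{ends}, this proves the first
assertion.

Let $w\in Z_\mu$ and $\sigma=-\dv(\rho w)$. Since $r^2\rho w$ vanishes at both
endpoints, $\int\sigma=0$, and $\nabla(|x|^{-1}*\sigma)$ equals $4\pi\rho w$ in
$S_\mu$ and zero outside. Thus \eqref{LZform} equals $Q(w)$. By
Theorem~\ref{LZthm}(i), $Q$ takes a negative value.

To find the kernel, let $G$ be the inverse of $\Phi'$, extended by zero to
negative arguments. It is $C^1$ because $\gamma_0<2$. Integration of
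\eqref{hydro} shows that $\rho_\mu=G(e_\mu)$ on $[0,\infty)$, where
\[
 e_\mu(r)=\Phi'(\mu)-4\pi\int_0^rs\Bigl(1-\frac sr\Bigr)G(e_\mu(s))\,ds .
\]
The solution of this Volterra equation is $C^1$ in $\mu$, decreasing in $r$, and
negative for $r>R$. On $[0,R]$, the derivative $\zeta=\partial_\mu e_\mu$ solves
\begin{equation}\label{volterra}
 \zeta(r)=\zeta(0)-4\pi\int_0^rs\Bigl(1-\frac sr\Bigr)
 \frac{\zeta(s)}{\Phi''(\rho(s))}\,ds ,
\end{equation}
with $\zeta(0)=\Phi''(\mu)\ne0$. Moreover $M'(\mu)=\int\zeta/\Phi''(\rho)$.

Now suppose $\mathbb Lw=0$, and put $\phi=\Phi''(\rho)\sigma$. Testing
\eqref{Q} with fields compactly supported in $(0,R)$ gives
\[
 \phi'=4\pi\rho w=-\frac{4\pi}{r^2}\int_0^rs^2\sigma\,ds .
\]
By \eqref{sup}, $\phi'=O(r^{-1/2})$. Hence $\phi$ is continuous on $[0,R]$ and
solves \eqref{volterra}. By uniqueness, $\phi=\alpha\zeta$ for a constant
$\alpha$. Then $\alpha M'(\mu)=\int\sigma=0$, so $\phi=0$ and $w=0$.

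Finally, let $\beta$ be the least positive eigenvalue of $\mathbb L$. Since the
kernel is trivial,
\[
 \beta\|w\|^2\le Q(w)+(\beta+\mu_n)\sum_i[w,w_i]^2 .
\]
By \eqref{ledoux}, $N(w)^2\le Q(w)+C\|w\|^2$. These two inequalities give
\eqref{coercive}.
\end{proof}

From now on $\Lambda=\operatorname{diag}(\sqrt{\mu_1},\dots,\sqrt{\mu_n})$, and
$a$ is given by \eqref{modes}.

\begin{lemma}\label{reduction}
There are $\delta_0\in(0,1/10]$ and $K,C_*>0$ with the following property. If a
strong radial solution satisfies $\mathfrak d(\xi(t))\le\delta\le\delta_0$ on
$[0,T]$, then on this interval
\begin{equation}\label{energy}
 |a|\le C\delta,\qquad \tfrac12|\dot a|^2+cN(\xi)^2\le H_0+K|a|^2,
\end{equation}
and \eqref{odeineq} holds with $\eta=C_*\omega(\delta)<\sqrt{\mu_1}/2$ and
$\epsilon=\max\{H_0,0\}^{1/2}$.
\end{lemma}

\begin{proof}
Bessel's inequality gives $|a|\le\|\xi\|\le C\delta$ and $|\dot a|\le\|v\|$. By
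\eqref{rem2} and \eqref{coercive},
\[
 H_0=\tfrac12\|v\|^2+F(\xi)
 \ge\tfrac12|\dot a|^2+\bigl(c-C\omega(\delta)\bigr)N(\xi)^2-K|a|^2 .
\]
This proves \eqref{energy} if $\delta_0$ is small. The momentum equation tested
with $w_i$ reads
\[
 \ddot a_i-\mu_ia_i=Q(\xi,w_i)-\langle F'(\xi),w_i\rangle .
\]
By \eqref{rem1}, the right side is at most $C\omega(\delta)N(\xi)$ in absolute
value. By \eqref{energy}, $N(\xi)\le C(|\Lambda a|+\epsilon)$. This is
\eqref{odeineq}, and decreasing $\delta_0$ makes $\eta<\sqrt{\mu_1}/2$.
\end{proof}

For both theorems we take
\[
 \lambda=\sqrt{\mu_1}-2C_*\omega(\delta),\qquad h(\delta)=\sqrt{\mu_1}/\lambda .
\]
Then $h(\delta)\to1$ as $\delta\to0$.

\subsection{Proof of Theorem~\ref{low}}
Since $H_0<0$, we have $\epsilon=0$, and \eqref{energy} gives
$|a|^2\ge|H_0|/K$ on $[0,T]$. By Proposition~\ref{odeprop}(i),
\[
 (|H_0|/K)^{1/2}e^{\lambda T/2}<2|a(T/2)|\cosh(\lambda T/2)
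 \le|a(0)|+|a(T)|\le C\delta .
\]
This is \eqref{lowtime} for any $D\ge KC^2$. If $a(0)\cdot\dot a(0)\ge0$, the
same proposition gives
\[
 \|\xi(t)\|^2\ge|a(t)|^2\ge K^{-1}|H_0|\cosh^2\lambda t ,
\]
which is \eqref{growth}. \qed

\subsection{Proof of Theorem~\ref{cone}}
The vectors $(w_i,\pm\sqrt{\mu_i}\,w_i)$ are eigenvectors of $\mathcal A$ with
eigenvalues $\pm\sqrt{\mu_i}$. Their span has an invariant complement, formed by
the pairs whose components are $Y_\mu$-orthogonal to all $w_i$. On this
complement $\mathbb L>0$. Hence $\mathbb L+s^2$, and with it $s-\mathcal A$, is
invertible there for $\operatorname{Re}s\ne0$. It follows that
\begin{equation}\label{Pu}
 P_u(\xi,v)=\sum_{i=1}^n\frac{[v+\sqrt{\mu_i}\,\xi,w_i]}{2\sqrt{\mu_i}}\,
 (w_i,\sqrt{\mu_i}\,w_i).
\end{equation}

Write $\ell=\|z(0)\|_{\vec Z_\mu}$, and let $p,q$ be as in
Proposition~\ref{odeprop}(ii). By \eqref{rem2} and \eqref{norms},
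$H_0\le C\ell^2$. Together with \eqref{Pu} and \eqref{conedata}, this gives
constants $0<c_1\le C_1$ such that
\[
 p(0)\ge c_1\kappa\ell,\qquad q(0)\le C_1\ell .
\]
Since $\ell\le\delta$, \eqref{energy} also gives $p(T)\le C\delta$. Put
$\theta=c_1\kappa/(2C_1)$, and choose $\bar\delta_\kappa$ so that
$2\eta/\lambda\le\theta$ for all $\delta\le\bar\delta_\kappa$.
Proposition~\ref{odeprop}(ii) yields
\[
 \tfrac12c_1\kappa\ell\,e^{\lambda T}\le p(T)\le C\delta .
\]
This is \eqref{conetime} for any $D>2C/c_1$. \qed

\subsection{Proof of Corollary~\ref{poly}}
By scaling, $M(\mu)=M(1)\mu^{(3\gamma-4)/2}$. Thus $M'<0$, and $n=n^u(\mu)=1$ by
Theorem~\ref{LZthm}. Suppose that a solution of either type keeps
$\mathcal N_\gamma<\nu$ while it exists, up to the stated time. By (W) it then
exists up to that time with $\mathfrak d\le\delta$. This contradicts
\eqref{lowtime} or \eqref{conetime}. It remains to produce the data.

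The set $\{Q<0\}$ is open and nonempty in $Z_\mu$. The set
$\{\|P_uz\|_{\vec Z_\mu}>\|z\|_{\vec Z_\mu}\}$ is open in $\vec Z_\mu$, and it is
nonempty because $P_u$ is not an orthogonal projection. Indeed, for every
$w\in Z_\mu$ the pair $(w,-\sqrt{\mu_1}\,w)$ lies in $\ker P_u$. By \eqref{Q},
its inner product with $(w_1,\sqrt{\mu_1}\,w_1)$ is
$[(1+4\pi\rho-2\mu_1)w_1,w]$. This is nonzero for some $w$, since $\rho$ is
strictly decreasing.

Next, $C_c^\infty(0,R)$ is dense in $Y_\mu$ and in $Z_\mu$. For the latter,
approximate the function $f'$ from the proof of Lemma~\ref{ends} in
$L^2(\Phi''(\rho)r^{-2}dr)$ by test functions of mean zero. This is possible
because $\int_0^Rf'dr=0$ and this norm dominates the $L^1$ norm. Divide the
primitives by $r^2\rho$, which is smooth on $(0,R)$, and use \eqref{sup}.

We may therefore choose $z_*\in C_c^\infty(0,R)^2$, either of the form $(\xi,0)$
with $Q(\xi)<0$, or with
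$\|P_uz_*\|_{\vec Z_\mu}>\|z_*\|_{\vec Z_\mu}$. For small $s>0$, the data $sz_*$
have $H_0<0$ in the first case, by \eqref{rem2}, and satisfy \eqref{conedata} in
the second. They coincide with the star near the center and near the surface.
The initial time derivatives of the velocity, computed from the equation, are
thus supported in a fixed compact subset of $(0,R)$. They are smooth in $(r,s)$
and vanish at $s=0$. Hence the data are compatible, and
$\mathcal N_\gamma(0)\to0$ as $s\to0$. \qed

\section{Proof of Lemma~\ref{remainder}}\label{remproof}
By \eqref{hydro} and an integration by parts,
\[
 \int P(\rho)\dv(b^2w)=\int rg\rho\,b^2w .
\]
The boundary term is $O(r^2\rho|w|)$ and vanishes by Lemma~\ref{ends}.
Combining this identity with \eqref{force}, we obtain
\begin{equation}\label{force2}
 \langle F'(\xi),w\rangle
 =\int\bigl(P(\rho)-P(\rho/J)\bigr)\dv(b^2w)+\int g\rho\,r(b^{-2}-b^2)\,w .
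\end{equation}
Since $|\xi'|,|\xi/r|\le\delta\le1/10$, we have $|1-1/J|\le4\delta$ and
$1-1/J=\dv\xi+O(\delta|\nabla\xi|)$. The mean value theorem, the definition of
$\omega$, and \eqref{varJ} now give the pointwise expansions
\begin{align*}
 P(\rho)-P(\rho/J)&=k\bigl(\dv\xi+O(\omega(\delta)|\nabla\xi|)\bigr),\\
 \dv(b^2w)&=\dv w+O(\delta|\nabla w|),\\
 r(b^{-2}-b^2)&=-4\xi+O(\delta|\xi|).
\end{align*}
Insert them into \eqref{force2}. By \eqref{ledoux}, the leading terms add up to
$Q(\xi,w)$. Therefore
\[
 |\langle F'(\xi),w\rangle-Q(\xi,w)|
 \le C\omega(\delta)\int\bigl(k|\nabla\xi||\nabla w|+\rho|\xi||w|\bigr).
\]
The Cauchy--Schwarz inequality and \eqref{norms} give \eqref{rem1}. Since
$F(\xi)=\int_0^1\langle F'(s\xi),\xi\rangle\,ds$, estimate \eqref{rem2} follows
by applying \eqref{rem1} to the pair $(s\xi,\xi)$ and integrating in $s$. \qed

\end{document}
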